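\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\xp}{X_\perp}
\newcommand{\bx}{{\bf x}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\title[Coulomb resonances near the Landau levels]{Resonances of Coulomb and long-range potentials\\ near the Landau levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the 3D Schr\"odinger operator with a constant magnetic field of strength $b>0$ and an electric potential which is asymptotically homogeneous of degree $-\alpha$, $0<\alpha<2$, and analytic at infinity along the field. No sign, symmetry or smallness is assumed, and Coulomb singularities are allowed. First, we prove that the resonances obey a Weyl law at every excited Landau level. For an atom or molecule with one electron and total nuclear charge $Z$, the number of resonances on the left of the level, at distance larger than $r$ from it, is asymptotic to $bZ^3r^{-5/2}/8$. Next, for the hydrogen atom in an arbitrary field, we show that all such resonances with large angular momentum $m$ are non-real, and we give upper and lower bounds on their widths with the same leading exponent $-4\sqrt m$. Finally, we deduce the asymptotic distribution of the lifetimes.
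\end{abstract}

\maketitle

\section{Introduction}

Let
$$
H_0:=H_\perp+D_3^2,\qquad H_\perp:=\Big(D_1+\frac b2x_2\Big)^2+\Big(D_2-\frac b2x_1\Big)^2-b,\qquad D_j:=-i\partial_{x_j},
$$
act in $L^2(\R^3)$, with $b>0$. The operator $H_\perp$ in $L^2(\R^2)$ has the infinitely degenerate eigenvalues $2bq$, $q=0,1,\dots$, with eigenprojections $p_q$. These Landau levels are the thresholds of $H_0$. We write $\bx=(\xp,x_3)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$.

Let $0<\alpha<2$, and let $V\in L^2_{\rm loc}(\R^3)$ be real, with
\begin{equation}\label{hyp1}
V(\bx)=|\bx|^{-\alpha}\big(v_0(\bx/|\bx|)+o(1)\big),\qquad |\bx|\to\infty,
\end{equation}
where $v_0$ is continuous on $S^2$. We suppose that, for some $R_0,\theta_0>0$ and every $\xp$, the function $V(\xp,\cdot)$ extends holomorphically to $\{|\Re x_3|>R_0,\ |\Im x_3|<\theta_0|\Re x_3|\}$, where it satisfies
\begin{equation}\label{hyp2}
|V(\xp,x_3)|\le C(|\xp|+|x_3|)^{-\alpha}.
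\end{equation}
Then $V$ is $H_0$-compact \cite{AHS}, and we set $H:=H_0+V$. The main example is $V=-\sum_jZ_j|\bx-{\bf a}_j|^{-1}$ with arbitrary centers ${\bf a}_j$.

Bony, Bruneau and Raikov \cite{BBR1} conjectured that resonances accumulate at the Landau levels, and pointed to computations for the Coulomb potential as evidence (see \cite{FC,DBG} for the numerical study of this case). They proved the accumulation for small, rapidly decaying potentials of one sign. In \cite{BBR2} they obtained the asymptotics of the counting function for potentials of one sign with exponential decay in $x_3$, at generic coupling. Obstacles are treated in \cite{BS}, and the related singularities of the spectral shift function in \cite{FR,BLM}. These works rest on the expansion of the free one-dimensional resolvent at its threshold, which is not available for Coulomb tails. Khochman \cite{Kh} allows power-like decay, and gives upper bounds near embedded eigenvalues of infinite multiplicity, away from the thresholds. The papers \cite{Wa,FrW} concern the limit $b\to\infty$. For slowly decaying potentials and fixed $b$, Weyl asymptotics are known at the level $q=0$, where the resonances in question are the discrete eigenvalues (see \cite{Ta,Ra,Iv}). To our knowledge, no asymptotics were known at the higher levels, and it had not been proved that infinitely many non-real resonances of the hydrogen atom accumulate at a Landau level.

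The aim of this paper is to settle both questions. Fix $q\ge1$ and a small $r_0>0$, and count with multiplicities
\begin{equation}\label{defN}
N_q(r):=\#\{\text{resonances } z;\ r<|z-2bq|<r_0,\ \Re z<2bq\}.
\end{equation}
We prove that $N_q(r)$ is given to leading order by a phase-space volume, namely
$$
N_q(r)=\frac{b}{4\pi^2}\,{\rm vol}\{(\bx,\xi)\in\R^3\times\R;\ \xi^2+V(\bx)<-r\}+o\big(r^{\frac12-\frac3\alpha}\big).
$$
For $V=-Z/|\bx|$ with $Z>0$, and any $b>0$, we show moreover that a resonance $z$ counted in \eqref{defN}, with large angular momentum $m$, satisfies
$$
\Im z<0,\qquad \ln|\Im z|=-4\sqrt m+O\big(m^{3/8}+|\ln(2bq-\Re z)|\big).
$$
The leading term does not depend on $b$, $Z$ or $q$. Some restriction on $m$ is necessary. For $m=-q$, symmetry produces embedded eigenvalues \cite{AHS}, and for small $m$ computations indicate that widths vanish at special field strengths \cite{FW}.

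The plan is as follows. In Section 2 we define the resonances by a distortion in the momentum along the field, as in \cite{Cy,Na}. The distortion leaves the low momenta untouched, and this reduces the problem to a Schatten-class perturbation of a self-adjoint operator. In Section 3 we prove a comparison result in the spirit of Keldysh and Markus--Matsaev \cite{Ma}, and deduce the Weyl law (Theorem \ref{thmW}). In Section 4 we estimate the widths (Theorem \ref{thmG}) and find the distribution of the lifetimes (Corollary \ref{corL}). Exponential weights in the momentum are a familiar way to bound such widths from above (see \cite{Mar}). The main point here is the lower bound, for which we move the resonant state to within a bounded distance of the complex singularity of the Coulomb potential.

\section{Resonances}

Throughout, $S_p$ denotes the Schatten class with norm $\|\cdot\|_{S_p}$, and $\hat u$ is the Fourier transform in $x_3$, with dual variable $\xi$. We put
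$$
\gamma:=\frac3\alpha-\frac12>1,\qquad P:=p_q\otimes{\bf 1}_{[-\sqrt b,\sqrt b]}(D_3),\qquad Q:=I-P,
$$
and we fix a non-integer $p$ with $\max(1,\frac3{2\alpha})<p<\gamma$.

Choose a real odd function $\vartheta\in C_0^\infty(\R)$ which vanishes on $[-\sqrt b,\sqrt b]$, is non-negative on $\R_+$, and is positive at $\sqrt{2bn}$ for $n=1,\dots,q$. Set $\Phi_s(\xi):=\xi+s\vartheta(\xi)$. For small real $s$, the formula $\widehat{U_su}=(\Phi_s')^{1/2}\,\hat u\circ\Phi_s$ defines a unitary operator with $U_sP=PU_s=P$, and
$$
H_s:=U_sHU_s^{-1}=H_{0,s}+V_s,\qquad H_{0,s}:=H_\perp+\Phi_s(D_3)^2,\qquad V_s:=U_sVU_s^{-1}.
$$

\begin{lem}\label{lemV}
The function $s\mapsto V_s(H_0+1)^{-1}$ extends holomorphically to a complex neighborhood of $0$, with compact values. For $|s|$ small, $V_sP$ and $PV_s$ belong to $S_{2p}$.
\end{lem}

\begin{proof}
Take $\eta,\tilde\eta\in C_0^\infty(\R_{x_3})$ with $\eta=1$ on $[-R_0-1,R_0+1]$ and $\tilde\eta\eta=\eta$. We have $U_s\eta VU_s^{-1}=(U_s\tilde\eta)(\eta V)(\tilde\eta U_s^{-1})$. The operators $(U_s-I)\tilde\eta$ and $\tilde\eta(U_s^{-1}-I)$ act only in the third variable. Their kernels in $(\xi,x_3)$ are smooth, compactly supported and holomorphic in $s$. In particular, the second one preserves the domain of $H_0$. So the contribution of $\eta V$ is holomorphic.

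The contribution of $V^\infty:=(1-\eta)V$ has, for each $\xp$, the kernel
$$
(2\pi)^{-1}\Phi_s'(\xi)^{1/2}\,\widehat{V^\infty}\big(\xp,\Phi_s(\xi)-\Phi_s(\xi')\big)\,\Phi_s'(\xi')^{1/2}.
$$
In the integral defining $\widehat{V^\infty}(\xp,\sigma)$, turn both ends of the contour into the half plane $\Re\sigma\Im x_3<0$. By \eqref{hyp2}, this continues $\widehat{V^\infty}$ to $|\Im\sigma|<c\min(|\Re\sigma|,1)$. Uniformly in $\xp$, it is $O(|\sigma|^{\min(\alpha,1/2)-1})$ for $|\sigma|\le1$. After two integrations by parts, it is $O(|\sigma|^{-2})$ for $|\sigma|\ge1$. Now $\Phi_s(\xi)-\Phi_s(\xi')$ equals $(\xi-\xi')(1+O(s))$ and has imaginary part $O(s)$. Hence the Schur test gives a bounded holomorphic extension. The image of $V_s(H_0+1)^{-1}$ in the Calkin algebra vanishes for real $s$, and therefore for all $s$.

Let $\max(1,\frac3{2\alpha})<p'<p$. The kernel of $P$ is constant on the diagonal, so interpolation gives $\|fP\|_{S_{2p'}}\le C\|f\|_{L^{2p'}}$, and the same holds with $1$ in place of $p'$. Since $V\in L^2+L^{2p'}$, we get $VP\in S_{2p'}$. Let $\sigma_n(s)$ be the singular values of $V_sP$, which equals $U_sVP$ for real $s$. The subharmonic function $\ln(\sigma_1\cdots\sigma_n)$ is at most $Cn$ on a disc around $0$, and at most $Cn-(2p')^{-1}n\ln n$ on its real diameter. By the two-constants theorem, $\sigma_n(s)=O(n^{-(1-\epsilon)/2p'})$ for $|s|\le s(\epsilon)$. Thus $V_sP\in S_{2p}$. Finally, $PV_s=(V_{\bar s}P)^*$.
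\end{proof}

From now on $s=-is_0$ with $s_0>0$ small. Then $\Im\Phi_s^2\le0$, and $\Phi_s(\xi)^2\ne2bn$ for $\xi\in\R$ and $1\le n\le q$. Hence, for some $r_1>0$, the restriction of $H_{0,s}$ to $\Ran Q$ has no spectrum in $\C_+\cup\{|z-2bq|<r_1\}$. Its restriction to $\Ran P$ has spectrum $[2bq,2bq+b]$. By Lemma \ref{lemV} and the analytic Fredholm theorem, the spectrum of $H_s$ is discrete in
$$
\Omega_q:=\C_+\cup\{|z-2bq|<r_1\}\setminus[2bq,\infty[.
$$
Let $\mathcal A$ be the linear span of the functions $f(\xp)x_3^ne^{-x_3^2}$ with $f\in L^2(\R^2)$ and $n\geq0$. For $f,g\in\mathcal A$ and $\Im z\gg1$, analytic continuation from real $s$ gives
$$
\langle(H-z)^{-1}f,g\rangle=\langle(H_s-z)^{-1}U_sf,U_{\bar s}g\rangle.
$$
Therefore the left-hand side extends meromorphically to $\Omega_q$.

\begin{defi}
The resonances of $H$ in $\Omega_q$ are the poles of these extensions. The multiplicity of a resonance is the rank of the residue, regarded as a sesquilinear form on $\mathcal A$.
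\end{defi}

The spaces $U_s\mathcal A$ and $U_{\bar s}\mathcal A$ are dense \cite[Theorem 3]{Hu}. So the resonances are the eigenvalues of $H_s$ in $\Omega_q$, with their algebraic multiplicities, and none lies in $\C_+$. The definition involves only $H$ and $\mathcal A$, so the usual complex dilation in $x_3$ gives the same resonances whenever it applies. In the parametrization $z=2bq+k^2$ of \cite{BBR1}, the slit disc is the half-disc $\Im k>0$.

For the multiplicities of characteristic values of holomorphic Fredholm families we refer to \cite{GS}. Let $h:=P(D_3^2+V)P$, acting in $\Ran P$. It is bounded and self-adjoint, and its negative spectrum is discrete.

\begin{prop}\label{propF}
There are a finite-dimensional space $E$ and an $S_p$-valued function $M$, holomorphic near $0$, such that the resonances near $2bq$ are the points $2bq+\zeta$, where $\zeta\notin[0,\infty[$ is a characteristic value of
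$$
F(\zeta):={\bf h}-\zeta-M(\zeta),\qquad {\bf h}:=h\oplus0\quad\text{in }\Ran P\oplus E.
$$
The multiplicities agree.
\end{prop}

\begin{proof}
The operator $QH_sQ$ in $\Ran Q$ has discrete spectrum near $2bq$. Let $\Pi$ be its Riesz projection at $2bq$, possibly zero, and set $E:=\Ran\Pi$, $Q':=Q-\Pi$. The block $Q'(H_s-2bq-\zeta)Q'$ is invertible for $\zeta$ near $0$. We let $F(\zeta)$ be its Schur complement in $H_s-2bq-\zeta$. Since $PH_sP=PHP$, the operator $M(\zeta)$ is the sum of a finite-rank operator and of
$$
PV_sQ'\big(Q'(H_s-2bq-\zeta)Q'\big)^{-1}Q'V_sP.
$$
The latter belongs to $S_p$ by Lemma \ref{lemV}.
\end{proof}

\section{Counting function near the Landau levels}

In this section we compare the characteristic values of $F$ with the eigenvalues of ${\bf h}$, and then count the latter. Let $n(r)$ be the number of eigenvalues of ${\bf h}$ below $-r$. We introduce the measures
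$$
\nu_r:=r^\gamma\sum_\zeta\delta_{\zeta/r},\qquad \nu_r^0:=r^\gamma\sum_\lambda\delta_{\lambda/r},
$$
where $\zeta$ runs over the characteristic values of $F$, and $\lambda$ over the negative eigenvalues of ${\bf h}$.

\begin{prop}\label{propK}
Suppose that $n(r)=O(r^{-\gamma})$. Then $\nu_r-\nu_r^0\to0$ in the sense of distributions on $\C\setminus[0,\infty[$, as $r\searrow0$. The same holds if ${\bf h}$ and $M$ are restricted to an $r$-dependent subspace which reduces ${\bf h}$ and all the $M(\zeta)$.
\end{prop}

\begin{proof}
Let $k$ be the integer with $k-1<p<k$. The regularized determinant satisfies $\ln|\det_k(I-T)|\le C\|T\|_{S_p}^p$ (see \cite{Si}). For small non-real $\zeta$, put
$$
X(\zeta):=M(\zeta)({\bf h}-\zeta)^{-1},\qquad d(\zeta):={\det}_k(I-X(\zeta)).
$$
The zeros of $d$ are isolated, and $\ln|d(\zeta)|\le C|\Im\zeta|^{-p}$. We first show that
\begin{equation}\label{dsmall}
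r^\gamma\ln|d(r\zeta)|\longrightarrow0\qquad\text{in }L^1_{\rm loc}(\C\setminus\R).
\end{equation}
Let $f\not\equiv0$ be holomorphic on $\{\Re w\ge0,\ |w|\ge w_0\}$. Carleman's formula \cite[Lecture 24]{Le} implies
$$
\frac1{\pi T}\int_{-\pi/2}^{\pi/2}\ln|f(Te^{i\omega})|\cos\omega\,d\omega+\frac1{2\pi}\int_{w_0}^T\Big(\frac1{y^2}-\frac1{T^2}\Big)\ln|f(iy)f(-iy)|\,dy\ge-C.
$$
If $\ln|f|\le C|w|^\sigma$ with $\sigma>1$, it follows that $\int\big|\ln|f(Te^{i\omega})|\big|\cos\omega\,d\omega=O(T^\sigma)$. We apply this to $d$ in the variable $w=(\mp i\zeta)^{-\pi/\beta}$, where $\pi/p<\beta<\pi$ and $\sigma=p\beta/\pi$. As $\beta$ is arbitrarily close to $\pi$, we find that $\ln|d(r\zeta)|=O(r^{-p})$ in $L^1_{\rm loc}(\C\setminus\R)$. This proves \eqref{dsmall}.

Now fix a connected open set $\Omega\Subset\C\setminus[0,\infty[$, and $c>0$ such that $\overline\Omega\cap\R\subset\,]-1/c,-c[$. Let $\Pi_r$ be the spectral projection of ${\bf h}$ for $[-r/c,-cr]$, whose rank is $O(r^{-\gamma})$. Set $\tilde h:={\bf h}(I-\Pi_r)$. On $r\Omega$ we have $\|(\tilde h-\zeta)^{-1}\|=O(r^{-1})$, and the operators
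$$
K_0(\zeta):=\zeta^{-1}\Pi_r{\bf h},\qquad K(\zeta):=K_0(\zeta)+M(\zeta)(\tilde h-\zeta)^{-1}
$$
are holomorphic, with $\|K_0\|=O(1)$ and $\|K\|_{S_p}^p=O(r^{-\gamma})$. Moreover,
$$
I-K_0=({\bf h}-\zeta)(\tilde h-\zeta)^{-1},\qquad I-K=F(\zeta)(\tilde h-\zeta)^{-1}.
$$
Hence the functions $u_r(\zeta):=r^\gamma\ln|\det_k(I-K(r\zeta))|$ and $u_r^0(\zeta):=r^\gamma\ln|\det_k(I-K_0(r\zeta))|$ are subharmonic and uniformly bounded above in $\Omega$. They satisfy $\Delta u_r=2\pi\nu_r$ and $\Delta u_r^0=2\pi\nu_r^0$. Writing $u_r^0$ as a sum over eigenvalues, we see that it is bounded in $L^1(\Omega)$.

Off the real axis, $I-K=(I-X)(I-K_0)$. Therefore
$$
u_r-u_r^0=r^\gamma\ln|d|+r^\gamma\Re\sum_{l=1}^{k-1}\frac1l\tr\big(K^l-X^l-K_0^l\big),
$$
the right-hand side being evaluated at $r\zeta$. This identity is immediate if $X\in S_1$, and extends to $X\in S_p$ by continuity. Each trace is a finite sum of traces of words containing $K_0$ at least once, and containing $X$ exactly $i$ times, with $1\le i<p$. By H\"older's inequality, locally uniformly in $\Omega\setminus\R$, the trace of such a word is
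$$
O\big(\|X\|_{S_p}^i(\operatorname{rank}\Pi_r)^{1-i/p}\big)=O\big(r^{-\gamma+i(\gamma/p-1)}\big)=o(r^{-\gamma}).
$$
With \eqref{dsmall}, this gives $u_r-u_r^0\to0$ in $L^1_{\rm loc}(\Omega\setminus\R)$. A family of subharmonic functions which is bounded above, and has no subsequence tending locally uniformly to $-\infty$, is relatively compact in $L^1_{\rm loc}$ \cite[Theorem 4.1.9]{Ho}. Both families are of this kind. Thus $u_r-u_r^0\to0$ in $L^1_{\rm loc}(\Omega)$, and it remains to apply $\Delta$.

For a reducing subspace we have $d=d_1d_2$ with $\ln|d_j|\le C|\Im\zeta|^{-p}$. So $d_1$ also satisfies \eqref{dsmall}, and the rest of the proof is unchanged.
\end{proof}

Write $a_\pm:=\max(\pm a,0)$, and set
\begin{equation}\label{CV}
C_V:=\frac b{2\pi^2}\int_{\R^3}\big(|\bx|^{-\alpha}v_0+1\big)_-^{1/2}d\bx=\frac{b}{2\pi^2\alpha}B\Big(\gamma,\frac32\Big)\int_{S^2}(v_0)_-^{3/\alpha}.
\end{equation}
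The next lemma is a variant of the results quoted for $q=0$. We prove it by the Berezin--Lieb method.

\begin{lem}\label{lemW}
We have $n(r)=r^{-\gamma}(C_V+o(1))$ as $r\searrow0$.
\end{lem}

\begin{proof}
By Weyl's inequalities, such asymptotics are stable under self-adjoint perturbations in $S_p$, because $p<\gamma$. Changing $V$ on a ball changes $h$ by a trace-class operator, so we may assume that $V$ is bounded. Let $h'$ be the compression of $D_3^2+V$ to $\Ran(p_q\otimes I)$, and put $P':=p_q\otimes I-P$. Then $h$ is a compression of $h'$, and
$$
h'\ge\Big(h-\frac2bPV^2P\Big)\oplus P'\Big(D_3^2-\frac b2+V\Big)P'.
$$
Here $PV^2P\in S_p$. The second block has finitely many negative eigenvalues, since $D_3^2\ge b$ on $\Ran P'$. So it suffices to treat $h'$.

For a potential $W$, set $J_W(r):=\frac b{2\pi}\int\tr\big(D_3^2+W(\xp,\cdot)+r\big)_-d\xp$. The kernel $p_q(\cdot,\cdot)$ equals $b/2\pi$ on the diagonal. Hence the vectors $k_X:=(2\pi/b)^{1/2}p_q(\cdot,X)$ are normalized, and $p_q=\frac b{2\pi}\int|k_X\rangle\langle k_X|\,dX$. Let $\tilde V$ be the convolution of $V$ with $|k_0|^2$ in $\xp$. It also satisfies \eqref{hyp1}. We have
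$$
J_{\tilde V}(r)\le\tr(h'+r)_-\le J_V(r).
$$
The upper bound follows from $A\ge-A_-$ with $A=D_3^2+V+r$. For the lower bound, test $h'+r$ against $\frac b{2\pi}\int|k_X\rangle\langle k_X|\otimes{\bf 1}_{\R_-}(D_3^2+\tilde V(X,\cdot)+r)\,dX$, which lies between $0$ and $I$.

In $J_V$ and $J_{\tilde V}$, rescale $\bx$ by $r^{-1/\alpha}$. We obtain one-dimensional operators with the semiclassical parameter $r^{1/\alpha-1/2}\to0$. Their potentials are $O(|\bx|^{-\alpha})$, and converge uniformly to $|\bx|^{-\alpha}v_0$ for each $\xp\ne0$. Apply the one-dimensional Weyl law for each $\xp$. The Lieb--Thirring inequality provides an integrable majorant, because $3\alpha/2<3$. Hence
$$
\int_r^\infty\operatorname{rank}{\bf 1}_{]-\infty,-y[}(h')\,dy=\tr(h'+r)_-=\frac b{3\pi^2}\int\big(|\bx|^{-\alpha}v_0+r\big)_-^{3/2}d\bx+o(r^{1-\gamma}).
$$
The main term is a constant times $r^{1-\gamma}$, and the integrand on the left is monotone. So we may differentiate in $r$, which gives the lemma.
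\end{proof}

By Proposition \ref{propK} and Lemma \ref{lemW}, the positive measures $\nu_r$ converge vaguely on $\C\setminus[0,\infty[$. The limit is carried by the negative axis and gives mass $C_Vy^{-\gamma}$ to $]-\infty,-y[$. Applying this to $\{1<|\zeta|\le2,\ \Re\zeta<0\}$, we get $N_q(r)-N_q(2r)=r^{-\gamma}((1-2^{-\gamma})C_V+o(1))$. The part of this set where $|\Im\zeta|>\epsilon|\zeta|$ has limiting mass zero. Summation over dyadic scales yields the first main result.

\begin{thm}\label{thmW} {\bf Weyl law.}
Let $V$ satisfy \eqref{hyp1} and \eqref{hyp2} with $0<\alpha<2$. Let $b>0$, $q\ge1$ and $0<r_0<r_1$. Then
$$
N_q(r)=r^{\frac12-\frac3\alpha}\big(C_V+o(1)\big),\qquad r\searrow0,
$$
with $C_V$ given by \eqref{CV}. For every $\epsilon>0$, only $o(r^{\frac12-\frac3\alpha})$ of these resonances satisfy $|\Im z|>\epsilon|z-2bq|$.

In particular, resonances accumulate at every Landau level as soon as $v_0$ takes a negative value. If $V=-\sum_jZ_j|\bx-{\bf a}_j|^{-1}$ and $Z:=\sum_jZ_j>0$, then $N_q(r)\sim bZ^3r^{-5/2}/8$.
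\end{thm}

\begin{rem}
If $v_0\ge0$, the theorem gives only an upper bound. It does not concern the half-disc $\Im k<0$.
\end{rem}

\section{Widths for the Coulomb potential}

In this section $V=-Z/|\bx|$ with $Z>0$. All the constructions of Section 2 commute with the rotations around the field. So the resonances are classified by their angular momentum $m$, the eigenvalue of $x_1D_2-x_2D_1$.

\begin{thm}\label{thmG} {\bf Upper and lower bound on the widths.}
Let $b>0$, $Z>0$ and $q\ge1$. There exist $r_0,m_0,C>0$ such that every resonance $z$ of angular momentum $m\ge m_0$, with $|z-2bq|<r_0$ and $\lambda:=2bq-\Re z>0$, satisfies
$$
\frac{\lambda^2}{C\ln m}\,e^{-4\sqrt m}\ \le\ -\Im z\ \le\ e^{-4\sqrt m+Cm^{3/8}}.
$$
In particular, none of these resonances is an embedded eigenvalue.
\end{thm}

By scaling we may assume $b=2$. We write $x=x_3$, $D=D_3$, $\rho=|\xp|$, and
$$
R:=\sqrt m,\qquad t:=\rho-R,\qquad Y:=\frac m\rho-\rho,\qquad\Gamma:=-\Im z\ge0.
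$$
The electron stays near $\rho=R$, where the potential is singular at $x=\pm iR$. To leave through the level $q-1$ it must acquire the momentum $2$. This explains the size $e^{-2R}$ that we shall find for the amplitude. Below, $m$ is large. The constants in $\lesssim$ and $\asymp$ depend only on $Z$ and $q$, and $o(1)$ refers to $m\to\infty$, uniformly in the other parameters.

On the subspace of angular momentum $m$, the operator $H_\perp$ becomes
$$
L:=D_\rho^2+Y^2-2-\frac1{4\rho^2}\qquad\text{in }\fh:=L^2(\R_+,d\rho).
$$
Put $\|f\|_+^2:=\|f'\|^2+\|Yf\|^2+\|f\|^2$, and let $\|\cdot\|_-$ be the dual norm. Since $|Y|\ge|t|$ and $R/\rho\le1+|Y|/R$, we have
\begin{equation}\label{form}
\langle(L+3)f,f\rangle\asymp\|f\|_+^2,\qquad\|f/\rho\|\lesssim R^{-1}\|f\|_+.
\end{equation}
The eigenvalues of $L$ are $4j$, $j\ge0$. The normalized real eigenfunctions $\psi_j$ are multiples of $\rho^{m+1/2}e^{-\rho^2/2}L_j^{(m)}(\rho^2)$, where $L_j^{(m)}$ is a Laguerre polynomial. For $j\le q$, this formula gives
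\begin{equation}\label{herm}
(1+|Y|)|\psi_j|\lesssim e^{-t^2/3},\qquad\psi_j(R+t)\longrightarrow e_j(t)\quad\text{as }m\to\infty,
\end{equation}
with a suitable choice of signs. Here $e_j$, $j\geq0$, are the normalized Hermite eigenfunctions of $D_t^2+4t^2-2$.

For $0<\theta\le\pi/8$, dilation in $x$ gives the operator
$$
H(\theta):=L+e^{-2i\theta}D^2-Z(\rho^2+e^{2i\theta}x^2)^{-1/2}\qquad\text{in }L^2(\R;\fh),
$$
whose essential spectrum consists of the rays $4j+e^{-2i\theta}\R_+$. If $r_0$ is small, the resonance $z$ is an eigenvalue of $H(\pi/8)$. It remains an eigenvalue as $\theta$ decreases, as long as $\theta\ge\Gamma$ and $\theta>0$, since no ray meets it. Let $u$ be a normalized eigenfunction, even or odd in $x$. Set $u_j(x):=\langle u(x),\psi_j\rangle_\fh$ and $\kappa_j:=2\sqrt{q-j}$ for $j\le q$.

\begin{lem}\label{lemA}
We have $|z-4q|\le C_1/R$ for some $C_1\ge1$. If $\theta>0$ and $\Gamma\le\theta\le C_1/R$, then for $j\le q$ the norm of $\hat u_j$ on the set $\big||\xi|-\kappa_j\big|>R^{-1/4}$ is $o(1)$. Moreover,
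\begin{equation}\label{mass}
\sum_{j\le q}\|u_j\|^2=1+o(1),\qquad\sum_{j<q}\kappa_j^2\|u_j\|^2=\frac\Gamma{2\theta}+o(1).
\end{equation}
\end{lem}

\begin{proof}
The real part of $\langle H(\theta)u,u\rangle=z$, together with \eqref{form}, gives $\|u/\rho\|\lesssim1/R$. Hence
$$
\|(L+e^{-2i\theta}D^2-z)u\|\lesssim1/R.
$$
For $\theta=\pi/8$, this bounds the distance from $z$ to the rays, which is comparable to $|z-4q|$. Now let $\theta\le C_1/R$. Outside the set of $(j,\xi)$ with $j\le q$ and $||\xi|-\kappa_j|\le R^{-1/4}$, we have $|4j+e^{-2i\theta}\xi^2-z|\gtrsim R^{-1/2}(1+\xi^2)$. So the corresponding parts of $u$ and $Du$ are $O(R^{-1/2})$. Finally, the imaginary part of $\langle H(\theta)u,u\rangle=z$ reads $\Gamma=\|Du\|^2\sin2\theta+O(\theta/R)$.
\end{proof}

From now on $\theta$ is as in Lemma \ref{lemA}. We perform the complex shear $x\mapsto x-i\tau\rho$ with $\tau:=1-1/R$. It leads to
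\begin{align*}
A(\xi)&:=(D_\rho+i\tau\xi)^2+Y^2-2-\frac1{4\rho^2}+e^{-2i\theta}\xi^2,\\
U(\rho,x)&:=Ze^{-i\theta}\zeta_+^{-1/2}\zeta_-^{-1/2},\qquad\zeta_\pm:=\rho(e^{-i\theta}\pm\tau)\pm ix.
\end{align*}
Note that $\Re\zeta_\pm>0$ and $\cos2\theta-\tau^2\ge1/R$.

\begin{lem}\label{lemS}
The function $v$ defined by $\hat v:=e^{\tau\rho\xi}\hat u$ belongs to the form domain of $L+D^2$, and $(A(D)-z)v=Uv$.
\end{lem}

\begin{proof}
For real $\sigma$, conjugation by the unitary operator $e^{i\sigma\rho D}$ replaces $D_\rho$ by $D_\rho-\sigma D$ and $x$ by $x+\sigma\rho$ in $H(\theta)$. In the strip $(\Im\sigma)^2<\cos2\theta$, the real part of the kinetic form stays coercive. The potential is holomorphic in $\sigma$ and is $O((\rho^2+x^2)^{-1/2})$, hence relatively form-compact. So we have an analytic family of type (B) in this strip.

Without the potential, the operator is a direct integral over $\xi$ of operators with compact resolvent, whose real parts tend to $+\infty$ with $|\xi|$. Their eigenvalues $4j+e^{-2i\theta}\xi^2$ do not depend on $\sigma$. Thus the essential spectrum is independent of $\sigma$, and the Combes--Thomas argument \cite[Sections XIII.10--11]{RS} applies: $e^{i\sigma\rho D}u$ continues to the strip as an eigenfunction. Take $\sigma=-i\tau$.
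\end{proof}

Let $w(x):=U(R,x)$, and let $w_0$ be the same function with $\theta=0$, that is,
$$
w_0(x)=Z\big(2R-1+x^2-2i(R-1)x\big)^{-1/2}.
$$
We put
$$
\mu:=|\Im w_0|,\qquad g(x):=\langle x\rangle^{-1/2}(R+|x|)^{-1/2},\qquad\epsilon:=(R^{-1}\ln R)^{1/2}.
$$
Then $g\le R^{-1/2}$, $\|g\|_{L^2}\lesssim\epsilon$, and $g(x)\lesssim\langle x-y\rangle g(y)$. The function $\Im w_0$ has the sign of $x$, and
\begin{equation}\label{mu}
\mu\asymp R|x|g^3,\qquad\|\mu\|_{L^1}\lesssim1.
\end{equation}
From $|\zeta_+|\asymp\rho+|x|$ and $|\zeta_-|\asymp\rho/R+|x|$ we obtain
\begin{equation}\label{west}
|w|\lesssim g,\quad|w'|\lesssim\frac g{\langle x\rangle},\quad|w-w_0|\lesssim\theta g\Big(1+\frac R{\langle x\rangle}\Big),\quad|U-w|\lesssim\frac{|Y|\,g}{R+|x|}.
\end{equation}
For the last bound, put $\sigma=\rho/R$. Then
$$
|\partial_\sigma U|\lesssim\frac{|U|}{\sigma}\,\frac\rho{\rho+|x|}\lesssim(1+\sigma^{-2})\frac{gR}{R+|x|}.
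$$
Integrate from $1$ to $\sigma$, and use $|Y|=R|\sigma-1/\sigma|$.

Next we separate the levels $j\le q$. Fix $\chi\in C_0^\infty(\R;[0,1])$ equal to $1$ for $|\xi|\le\kappa_0+1$, and define
$$
B_j(\xi)f:=\chi(\xi)\int fe^{-\tau t\xi}\psi_j\,d\rho,\qquad\phi_j:=B_j(D)v,\qquad\text{so that}\quad\hat\phi_j=\chi e^{\tau R\xi}\hat u_j.
$$
Since $B_j(\xi)A(\xi)=(4j+e^{-2i\theta}\xi^2)B_j(\xi)$, Lemma \ref{lemS} gives
\begin{equation}\label{ode}
(e^{-2i\theta}D^2+4j-z-w)\phi_j=f_j,\qquad f_j:=[B_j(D),w]v+B_j(D)(U-w)v.
\end{equation}
By \eqref{herm}, the convolution kernels of $B_j(D)$ and $B_j(D)|Y|$ decay rapidly, uniformly in $m$. Hence \eqref{west} implies
\begin{equation}\label{fpt}
|f_j(x)|\lesssim\frac{g(x)}{\langle x\rangle}\int\langle x-y\rangle^{-4}\|v(y)\|_\fh\,dy.
\end{equation}
With the notation $\|v\|_*:=\|\langle x\rangle^{-1}v\|_{L^2}$, it follows that
\begin{equation}\label{fest}
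\|f_j/g\|_{L^2}\lesssim\|v\|_*,\qquad\|f_j\|_{L^1}\lesssim\epsilon\|v\|_*,\qquad\|f_j\|_{L^2}\lesssim R^{-1/2}\|v\|_*.
\end{equation}

To recover $v$ from the $\phi_j$, we use the finite-rank operator
$$
\Lambda(\xi):=c_0\sum_{j\le q}e^{\tau t\xi}\psi_j\,B_j(\xi),\qquad c_0:=4q+4.
$$

\begin{lem}\label{lemG}
The operator $G(\xi):=(A(\xi)+\Lambda(\xi)-z)^{-1}$ exists for all $\xi\in\R$. Both $G(\xi)$ and $G'(\xi)$ are bounded from $\|\cdot\|_-$ to $\|\cdot\|_+$, uniformly in $\xi$, $m$, $z$ and $\theta$.
\end{lem}

\begin{proof}
We have $\Re\langle A(\xi)f,f\rangle=\langle Lf,f\rangle+(\cos2\theta-\tau^2)\xi^2\|f\|^2$. So, if $\tilde f=(A+\Lambda-z)f$,
\begin{equation}\label{coer}
\|f\|_+^2+R^{-1}\xi^2\|f\|^2\lesssim\|f\|^2+\|\tilde f\|_-^2.
\end{equation}
Suppose that the bound $\|f\|_+\lesssim\|\tilde f\|_-$ fails. Then there is a sequence with $m\to\infty$, $\|f\|_+=1$ and $\|\tilde f\|_-\to0$. By \eqref{coer}, $\|f\|\gtrsim1$ and $\xi^2\lesssim R$. Since $|Y|\ge|t|$, a subsequence of $f(R+\cdot)$ converges in $L^2(\R)$ to some $f_\infty\ne0$.

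If $|\xi|\to\infty$, divide the equation by $\xi$. As $(e^{-2i\theta}-\tau^2)\xi^2$ is bounded, we get $f_\infty'=0$, which is impossible. If $\xi$ has a finite limit, still denoted by $\xi$, we pass to the limit in the equation and test it against $e^{-t\xi}e_j$. This gives
$$
\big(4j+\xi^2-4q+c_0\chi(\xi){\bf 1}_{j\le q}\big)\int f_\infty e^{-t\xi}e_j\,dt=0,\qquad j\ge0.
$$
The first factor is positive, and the functions $e^{-t\xi}e_j$ are complete in $L^2(\R)$. So again $f_\infty=0$, a contradiction.

Thus the bound holds. The operator $A+\Lambda-z$ is Fredholm of index $0$, so it is invertible. Finally, $G'=-G(A'+\Lambda')G$ with $A'=2i\tau D_\rho+O(\xi/R)$, and \eqref{coer} controls $R^{-1/2}\xi G$.
\end{proof}

Choose $\tilde\chi\in C_0^\infty(\R)$ equal to $1$ on the support of $\chi$, and set
$$
T_j(\xi):=\frac{c_0\tilde\chi(\xi)\,e^{\tau t\xi}\psi_j}{4j+e^{-2i\theta}\xi^2+c_0\chi(\xi)-z},\qquad j\le q.
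$$
The denominator has real part at least $1$, so the kernel of $T_j(D)$ decays rapidly, uniformly in $m$.

\begin{lem}\label{lemO}
We have $\|v\|_*\lesssim\|\phi_q\|_*$, and
\begin{equation}\label{slave}
\|v-T_q(D)\phi_q\|_*+\sum_{j<q}\big(\|\phi_j\|_{L^\infty}+\theta^{1/2}\|\phi_j\|_{L^2}\big)\lesssim\epsilon\|\phi_q\|_*.
\end{equation}
\end{lem}

\begin{proof}
Let $j<q$ and $k(x):=e^{i\theta}(z-4j+w(x))^{1/2}$. Then $k=\kappa_j+O(R^{-1/2})$ and $\|k'\|_{L^1}\lesssim R^{-1/2}$. From $\Gamma\le\theta$, $\kappa_j\ge2$, \eqref{mu} and \eqref{west}, we get
\begin{equation}\label{imk}
\theta-\mu_1\le\Im k\le C\theta+\mu_1,\qquad\text{with }\mu_1\ge0,\ \|\mu_1\|_{L^1}\lesssim1.
\end{equation}
By \eqref{ode}, the $L^2$ functions $a^\pm:=\phi_j'\pm ik\phi_j$ satisfy
$$
(a^\pm)'=\pm ika^\pm+F^\pm,\qquad F^\pm:=-e^{2i\theta}f_j\pm ik'\phi_j.
$$
Therefore
\begin{equation}\label{duh}
a^+(x)=\int_{-\infty}^xe^{i\int_y^xk}\,F^+(y)\,dy,
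\end{equation}
where the exponential is $O(e^{-\theta(x-y)})$. The same holds for $a^-$, with integration from $+\infty$. Since $\phi_j=(a^+-a^-)/2ik$, we obtain
$$
\|\phi_j\|_{L^\infty}+\theta^{1/2}\|\phi_j\|_{L^2}\lesssim\|f_j\|_{L^1}+R^{-1/2}\|\phi_j\|_{L^\infty}.
$$
The last term is finite, because $\hat\phi_j$ has compact support, and it can be absorbed. By \eqref{fest}, the left-hand side is $O(\epsilon\|v\|_*)$.

Next, Lemma \ref{lemS} gives
$$
v=G(D)\big(\Lambda(D)v+Uv\big)=\sum_{j\le q}T_j(D)\phi_j+G(D)Uv.
$$
A Fourier multiplier which is bounded together with its derivative is bounded for the norm $\|\cdot\|_*$. By Lemma \ref{lemG}, this applies to $G(\xi)(1+|Y|)$. As $|U|\lesssim R^{-1/2}(1+|Y|)$, we get $\|G(D)Uv\|_*\lesssim R^{-1/2}\|v\|_*$. Hence $\|v-T_q(D)\phi_q\|_*\lesssim\epsilon\|v\|_*$. This implies $\|v\|_*\lesssim\|\phi_q\|_*$, and \eqref{slave} follows.
\end{proof}

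\begin{proof}[Proof of the upper bound in Theorem \ref{thmG}]
We may assume $\Gamma>0$, and we take $\theta=\Gamma$. By \eqref{fest} and Lemma \ref{lemO}, $\|w\phi_q+f_q\|\lesssim R^{-1/2}\|\phi_q\|$. Hence, by \eqref{ode}, for a large constant $K$ the frequencies $|\xi|\ge KR^{-1/4}$ carry at most half of the norm of $\phi_q$. It follows that $\|\phi_q\|\le2e^{KR^{3/4}}$.

On the other hand, by Lemma \ref{lemA} and parity, there is $j<q$ such that $\hat u_j$ has norm $\gtrsim1$ on $|\xi-\kappa_j|\le R^{-1/4}$. Thus $\|\phi_j\|\gtrsim e^{2R-R^{3/4}}$. Now \eqref{slave} gives $\Gamma^{1/2}\lesssim e^{-2R+(K+1)R^{3/4}}$.
\end{proof}

For the lower bound, we assume from here on that
\begin{equation}\label{tiny}
\Gamma\le\theta\le\lambda^2/R,\qquad\theta>0.
\end{equation}
In particular $\theta\lesssim R^{-3}$. We write $\phi:=\phi_q$ and $\ell:=R^{1/3}$, and we introduce
$$
\cN:=\sup_{|x|\le\ell}\big(|\phi|+\ell|\phi'|\big)+\Big(\ell\int\mu|\phi|^2dx\Big)^{1/2}.
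$$
By \eqref{mass} and parity, $\hat u_q$ has norm $\gtrsim1$ on $[0,R^{-1/4}]$. Hence $\|\phi\|\gtrsim1$ and $\cN>0$. For $|x|\ge\ell$, \eqref{mu} gives $\langle x\rangle^{-2}\lesssim\ell\mu$ and $g^2\lesssim R^{-1}\ell\mu$. Splitting the integrals at $|x|=\ell$, we deduce
\begin{equation}\label{Nest}
\|\phi\|_*\lesssim\cN,\qquad\|g\phi\|\lesssim\epsilon\cN,\qquad\int_{|x|\ge T}\frac{g|\phi|}{\langle x\rangle}\,dx\lesssim\frac{\cN}{R^{1/2}\langle T\rangle^{1/2}}\quad(0\le T\le\ell).
\end{equation}
Since $\Re(e^{-2i\theta}\xi^2+4q-z)\ge\lambda$, equation \eqref{ode} then gives
\begin{equation}\label{L2}
1\lesssim\|\phi\|\le\lambda^{-1}\|w\phi+f_q\|\lesssim\lambda^{-1}\epsilon\cN.
\end{equation}

The next lemma shows that $\phi$ cannot be small next to the singularity, however highly excited the state is. The reason is that $\Im w_0$ has a constant sign on each half-line.

\begin{lem}\label{lemC}
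Under \eqref{tiny}, we have $\cN\lesssim|\phi(0)|$.
\end{lem}

\begin{proof}
By \eqref{ode} and \eqref{west},
$$
-\phi''+(\lambda-w_0)\phi=\tilde f,\qquad|\tilde f|\le|f_q|+C\theta R^{1/2}|\phi|.
$$
Since $\ell\epsilon\to0$, estimates \eqref{fest}, \eqref{Nest} and \eqref{L2} give
$$
\ell\int_{-\ell}^\ell|\tilde f|=o(\cN),\qquad\ell\int_\R|\tilde f||\phi|\lesssim\ell\big(\epsilon+\theta R^{1/2}\lambda^{-2}\epsilon^2\big)\cN^2=o(\cN^2).
$$
Multiply the equation by $\bar\phi$, integrate over each half-line, and take imaginary parts. We obtain
\begin{equation}\label{flux}
\ell\int\mu|\phi|^2\le2\ell|\phi'(0)||\phi(0)|+o(\cN^2)\le2\cN|\phi(0)|+o(\cN^2).
\end{equation}

Suppose that $\phi(0)/\cN\to0$ along a sequence with $m\to\infty$. Put $f(y):=\phi(\ell y)/\cN$ for $|y|\le1$, so that $|f|,|f'|\le1$. We have $\mu\gtrsim\ell^{-2}$ for $1\le|x|\le\ell$. So \eqref{flux} shows that $f\to0$ in $L^2(-1,1)$, and hence uniformly. Moreover, $\ell^2|\lambda-w_0(\ell y)|\lesssim|y|^{-1/2}$. The equation then gives $f''\to0$ in $L^1(-1,1)$, and so $f'\to0$ uniformly. Thus both terms in the definition of $\cN$ are $o(\cN)$, which is absurd.
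\end{proof}

We can now evaluate the wave emitted in the level $q-1$.

\begin{lem}\label{lemE}
Under \eqref{tiny}, we have $\cN\lesssim(R\theta)^{1/2}\|\phi_{q-1}\|$.
\end{lem}

\begin{proof}
We use $k$, $a^+$ and $F^+$ from the proof of Lemma \ref{lemO}, with $j=q-1$. Since $\hat\phi_{q-1}$ is supported in a fixed interval, $\|a^+\|\lesssim\|\phi_{q-1}\|$. So there is $x_0\in[1/\theta,2/\theta]$ with $|a^+(x_0)|\lesssim\theta^{1/2}\|\phi_{q-1}\|$. By \eqref{imk}, the function $e(y):=\exp(-i\int_0^yk)$ is uniformly bounded for $y\le x_0$. Then \eqref{duh} gives
\begin{equation}\label{amp}
\mathcal I:=\int_{-\infty}^{x_0}e(y)F^+(y)\,dy=e(x_0)a^+(x_0)=O\big(\theta^{1/2}\|\phi_{q-1}\|\big).
\end{equation}
By Lemma \ref{lemC}, it suffices to prove that $R^{1/2}\mathcal I/\phi(0)$ has a non-zero limit as $m\to\infty$.

Let $f^0$ be given by the formula for $f_{q-1}$ in \eqref{ode}, with $v$ replaced by $v^0:=T_q(D)\phi$. Estimates \eqref{fpt} and \eqref{fest} hold for any function in place of $v$. With \eqref{slave}, they give
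$$
\|F^++e^{2i\theta}f^0\|_{L^1}\lesssim\epsilon^2\cN=o(R^{-1/2}\cN).
$$
They also give $|f^0|\lesssim\langle\cdot\rangle^{-2}*(g|\phi|/\langle\cdot\rangle)$. Hence, by \eqref{Nest},
\begin{equation}\label{tail}
R^{1/2}\int_{|y|\ge T}|f^0|\,dy\lesssim T^{-1/2}|\phi(0)|,\qquad1\le T\le\ell.
\end{equation}

It remains to pass to the limit on bounded intervals. Locally uniformly in $y$, we have $e(y)\to e^{-2iy}$ and, by \eqref{west},
$$
R^{1/2}w(y)\to w_\infty(y):=Z\big(2(1-iy)\big)^{-1/2},\qquad R^{1/2}|U-w|\lesssim|Y|/R.
$$
By Lemma \ref{lemC}, $\phi/\phi(0)$ tends to $1$ locally uniformly and is bounded in the norm $\|\cdot\|_*$. As $T_q(0)=\psi_q(1+O(1/R))$, we deduce from \eqref{herm} that $v^0(y)/\phi(0)\to e_q$ in $L^2(\R_t)$, locally uniformly in $y$. Therefore, locally uniformly,
$$
\frac{R^{1/2}f^0}{\phi(0)}\longrightarrow\beta(D)w_\infty-\beta(0)w_\infty,\qquad\beta(\xi):=\chi(\xi)\int e^{-t\xi}e_{q-1}e_q\,dt.
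$$
Here $\beta(0)=0$, so $\beta(D)w_\infty=O(\langle y\rangle^{-3/2})$ is integrable. Combining this with \eqref{tail}, we get
$$
\frac{R^{1/2}\mathcal I}{\phi(0)}\longrightarrow-\int e^{-2iy}\big(\beta(D)w_\infty\big)(y)\,dy=-\beta(2)\int e^{-2iy}w_\infty(y)\,dy=-\beta(2)Z\sqrt\pi\,e^{-2}.
$$
The last integral is computed from $(1-iy)^{-1/2}=\pi^{-1/2}\int_0^\infty\xi^{-1/2}e^{-\xi+iy\xi}d\xi$.

Finally, let $\mathfrak a:=t+\frac12\partial_t$, so that $\mathfrak ae_n=\sqrt n\,e_{n-1}$. Then $e^{-2t}=e^{1/2}e^{-\mathfrak a^*}e^{-\mathfrak a}$, and $\beta(2)=e^{1/2}\langle e^{-\mathfrak a}e_{q-1},e^{-\mathfrak a}e_q\rangle$. Expanded in the basis $(e_n)$, this is a sum of $q$ negative terms. Hence $\beta(2)\ne0$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thmG}]
If $\Gamma\ge\lambda^2/R$, there is nothing to prove. Otherwise, let $\theta$ be any number satisfying \eqref{tiny}. On $\xi\le2+1/R$, the norm of $\hat\phi_{q-1}=\chi e^{\tau R\xi}\hat u_{q-1}$ is $O(e^{2R})$. On $\xi>2+1/R$, we have $|e^{-2i\theta}\xi^2+4(q-1)-z|\ge1/R$. By \eqref{ode}, \eqref{fest} and \eqref{slave}, the norm there is at most
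$$
R\,\|w\phi_{q-1}+f_{q-1}\|\lesssim R(\epsilon^2+R^{-1/2})\cN\lesssim R^{1/2}\cN.
$$
So Lemma \ref{lemE} gives $\cN\lesssim(R\theta)^{1/2}e^{2R}+R\theta^{1/2}\cN$. The last term can be absorbed, since $\theta\lesssim R^{-3}$. By \eqref{L2}, we conclude that
$$
1\lesssim\lambda^{-1}(\theta\ln R)^{1/2}e^{2R}.
$$
This holds for every $\theta\in\,]\Gamma,\lambda^2/R]$. Letting $\theta\searrow\Gamma$, we obtain $\Gamma\gtrsim\lambda^2e^{-4R}/\ln R$.
\end{proof}

We return to a general $b>0$ and combine the two theorems.

\begin{cor}\label{corL} {\bf Distribution of the lifetimes.}
Let $V=-Z/|\bx|$ with $Z>0$, and let $q\ge1$ and $a>0$. Among the resonances counted by $N_q(r)$, the number of those with $\Im z<-e^{-\sqrt{8b}\,a/r}$ is
$$
r^{-5/2}\Big(\frac b{2\pi^2}\int_{|\xp|<a}\Big(\frac Z{|\bx|}-1\Big)_+^{1/2}d\bx+o(1)\Big),\qquad r\searrow0.
$$
In particular, taking $a=Z$, the number of non-real resonances is asymptotic to $bZ^3r^{-5/2}/8$, and only $o(r^{-5/2})$ of the resonances are embedded eigenvalues.
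\end{cor}

\begin{proof}
On the subspace of angular momentum $m$, the operator $h$ is the compression of $D^2-Z\int\psi_q^2(\rho^2+x^2)^{-1/2}d\rho$ to the momenta $|\xi|\le\sqrt b$. Let $n_m(r)$ be the number of its eigenvalues below $-r$. Fix $\sigma>0$ and let $m\sim b\varrho^2/(2r^2)$ with $\varrho>0$ fixed. By \eqref{herm}, $\psi_q$ concentrates at $\rho\sim\varrho/r$. After the scaling $x=y/r$, the usual semiclassical lower bound gives
$$
\liminf_{r\searrow0}r^{1/2}n_m(\sigma r)\ge\frac1\pi\int\big(Z(\varrho^2+y^2)^{-1/2}-\sigma\big)_+^{1/2}dy.
$$
The cutoff plays no role here, as the trial functions can be taken with momenta $O(r^{1/2})$.

Sum over $m\le ba^2/(2r^2)$, and separately over the larger $m$, using Fatou's lemma. The two lower bounds add up to the total given by Lemma \ref{lemW}. So both are asymptotic equalities, and
$$
r^{5/2}\sum_{m\le ba^2/(2r^2)}n_m(\sigma r)\longrightarrow\frac b{2\pi^2}\int_{|\xp|<a}\Big(\frac Z{|\bx|}-\sigma\Big)_+^{1/2}d\bx.
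$$
By the second part of Proposition \ref{propK}, the same limit describes the resonances with $4\sqrt{m_+}\le\sqrt{8b}\,a/r$ in any region $r<|z-2bq|<Kr$, $\Re z<2bq$.

In such a region, if $m\ge\delta r^{-2}$ with $\delta>0$ fixed, Theorem \ref{thmG} gives $\ln(-\Im z)=-4\sqrt m(1+o(1))$. The resonances with $|z-2bq|\ge Kr$, or with $m<\delta r^{-2}$, make up a fraction of $r^{-5/2}$ which is arbitrarily small when $K$ is large and $\delta$ is small. Since the integral is continuous in $a$, the corollary follows.
\end{proof}

\end{document}
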